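\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!| #1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Spiral vortex sheets without a decay condition]{Spiral vortex sheets as weak solutions of the Euler equations without a decay condition}
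\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cie\'slak, Kokocki and O\.za\'nski proved that a self-similar vortex sheet is a weak solution of the 2D Euler equations if and only if it satisfies a velocity matching and a pressure matching condition. They assumed a decay condition on the velocity and the pressure at the centre of the sheet. We determine when this assumption can be dropped for spirals. For spirals of bounded pitch, with any number of branches and vorticity of any sign, it can be dropped if and only if the similarity exponent $\mu$ lies outside $(1/2,2/3]$. For each $\mu$ in this interval we construct, on a disc, an algebraic spiral which satisfies both matching conditions but carries a point force at its centre. For $\mu$ close to $1/2$ we construct one on the whole plane. For a monotone spiral with one branch, or with bounded pitch, the assumption can be dropped for every $\mu$. The main step is an a priori estimate showing that Kaden's law bounds the kinetic energy near the centre.
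\end{abstract}

\maketitle

\section{Introduction}

This paper deals with self-similar vortex sheets for the planar incompressible Euler equations
\begin{equation}\label{euler}
\p_t v+v\cdot\na v+\na p=0,\qquad \dv v=0 .
\end{equation}
We identify $\R^2$ with $\C$, write $z=r\ee^{i\theta}$, and use $z^*$ for the complex conjugate. Let $D$ be the plane or a disc centred at $0$, let $\mu\in\R$, and set
\begin{equation}\label{ss}
v(z,t)=t^{\mu-1}w(z/t^\mu),\qquad t>0,\quad z\in t^\mu D .
\end{equation}
We call $v\in L^2_\loc$ a \emph{weak solution} if $\dv v=0$ and $\iint (v\cdot\p_t\varphi+v\otimes v:\na\varphi)=0$ for every smooth, compactly supported, divergence-free $\varphi$.

\begin{definition}[Vortex sheet profiles]\label{def_profile}
A field $w\in L^2_\loc(D)$ is a \emph{vortex sheet profile} if
\begin{enumerate}
\item the support $\Sigma$ of $\mathrm{curl}\,w$ in $D\setminus\{0\}$ is a smooth embedded curve, possibly disconnected;
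\item the normal component $w\cdot n$ has no jump on $\Sigma$;
\item off $\Sigma\cup\{0\}$ we have $w^*=\Phi'$ with $\Phi$ holomorphic, and $w$ extends continuously to each side of $\Sigma$.
\end{enumerate}
\end{definition}

Bernoulli's law gives the pressure profile
\[
q=-\re\big((2\mu-1)\Phi-\mu zw^*\big)-\tfrac12|w|^2+q_0,
\]
where $q_0$ is locally constant off $\Sigma\cup\{0\}$. The \emph{matching conditions} for the velocity and the pressure are
\begin{equation}\label{matching}
n\cdot(w-\mu z)=0\ \text{ on }\Sigma,\qquad q\text{ is continuous across }\Sigma\text{ for some choice of }q_0 .
\end{equation}
The main theorem of Cie\'slak, Kokocki and O\.za\'nski \cite[Theorem~1.2]{CKO} says that $v$ is a weak solution if and only if \eqref{matching} holds, provided that
\begin{equation}\label{decay}
\int_{|z|=\eta}\big(|w|^2+|q|\big)\,|\mathrm{d}z|\to0\qquad\text{as }\eta\to0 .
\end{equation}
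We have made explicit two conventions which the ``only if'' part needs: $\Sigma$ is the exact support of the vorticity, and the Bernoulli constants $q_0$ are free.

Condition \eqref{decay} restricts the unknown at the one point where it is singular, and it excludes the most classical spirals. For $\mu\neq0$ put
\[
\lambda\coloneqq 2-1/\mu .
\]
According to Kaden's law \cite{Kaden}, the circulation of an algebraic spiral in the disc of radius $\eta$ is of order $\eta^\lambda$. The integral in \eqref{decay} is then at least of order $\eta^{2\lambda-1}$. So \eqref{decay} fails for $1/2<\mu\le2/3$, which includes Kaden's own exponent $\mu=2/3$.

The condition cannot simply be deleted. Bieganowski, Cie\'slak and Siemianowski \cite{BCS} showed this for $\mu=2/3$ with a sheet supported on a half-line. Adding a strain to their flow gives an example for every $\mu$:
\begin{equation}\label{ray}
\Phi(z)=2z^{1/2}+(1-3\mu/2)z^2,\qquad 0<\arg z<2\pi .
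\end{equation}
It satisfies \eqref{matching} on $\Sigma=(0,\infty)$, but it solves \eqref{euler} only with a point force at the origin (see Section~\ref{sec_prelim}). A half-line does not wind, however. We ask whether \eqref{decay} is needed for spirals, the objects for which the theorem was designed.

\begin{definition}[Spirals]\label{def_spiral}
The curve $\Sigma$ is a \emph{spiral with $M\geq1$ branches} if, possibly after a reflection, it coincides near $0$ with a disjoint union of simple curves
\[
\{\rho_m(\theta)\ee^{i\theta}\colon\theta>\theta_0\},\qquad m=0,\dots,M-1,
\]
where $\rho_m>0$ is smooth and $\rho_m(\theta)\to0$ as $\theta\to\infty$. The spiral has \emph{bounded pitch} if $|\rho_m'|\le L\rho_m$ for some $L>0$ and all $m$. It is \emph{monotone} if $\rho_m'\le0$ for all $m$.
\end{definition}

Logarithmic spirals and the algebraic spirals $\rho=\theta^{-\mu}$ have both properties. Bounded pitch also allows turns that are far from circular, and it places no limit on how tightly the spiral is wound.

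\begin{theorem}[Main result]\label{thm_main}
Let $w$ be a vortex sheet profile whose sheet $\Sigma$ is a spiral with $M$ branches. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Sigma$ has bounded pitch and $\mu\notin(1/2,2/3]$;
\item[(b)] $\Sigma$ is monotone, and either $M=1$ or $\mu\notin(0,1/2)$.
\end{enumerate}
Then $v$ is a weak solution of the Euler equations if and only if the matching conditions \eqref{matching} hold.
\end{theorem}

At the centre nothing is assumed about $w$ except finite energy, and nothing is assumed about $q$. No symmetry and no sign of the vorticity is required. Together, (a) and (b) cover every $\mu\in\R$ for monotone spirals with one branch or with bounded pitch.

Part (a) follows from an a priori estimate. We write $B_r$ for the disc of radius $r$ centred at $0$.

\begin{theorem}[Decay at the centre]\label{thm_decay}
Let $w$ be a vortex sheet profile satisfying \eqref{matching}, and let $\Sigma$ be a spiral with pitch bounded by $L$.
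\begin{enumerate}
\item[(i)] If $0\le\mu\le1/2$, then $w\in L^4_\loc(D)$.
\item[(ii)] If $\mu\notin[0,1/2]$, then $\int_{B_r}|w|^2=O(r^\alpha)$ as $r\to0$ for every $\alpha<\min\{2\lambda,\,2,\,\sqrt{1+L^{-2}}\}$.
\end{enumerate}
\end{theorem}

The interval excluded in Theorem~\ref{thm_main}(a) cannot be reduced.

\begin{theorem}[Sharpness]\label{thm_sharp}
For every $\mu\in(1/2,2/3]$ there is a vortex sheet profile on a disc $D$ such that $\Sigma$ is a spiral with one branch and bounded pitch, the matching conditions \eqref{matching} hold, and
\[
\p_tv+\dv(v\otimes v)+\na p=t^{3\mu-2}F\delta_0\qquad\text{with }F\neq0
\]
for some distribution $p$. In particular $v$ is not a weak solution. If $\mu$ is sufficiently close to $1/2$, one can take $D=\R^2$.
\end{theorem}

The examples on the disc satisfy $|w|\asymp r^{\lambda-1}$, so in this range the exponent $2\lambda$ of Theorem~\ref{thm_decay} is optimal too. By Theorem~\ref{thm_main}(b), none of the examples is monotone.

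We leave three questions open. We do not know whether (a) holds without the bound on the pitch, whether (b) holds for $M\geq2$ and $0<\mu<1/2$ when the pitch is unbounded, or whether one can take $D=\R^2$ in the whole range of Theorem~\ref{thm_sharp}.

\subsection{Historical background}

Lopes Filho, Nussenzveig Lopes and Schochet \cite{LNS} proved that the Birkhoff--Rott and Euler descriptions of a sheet agree for regular curves with square integrable strength. The Prandtl--Munk sheet, which they also discuss, has point forces at its tips. Their criterion does not reach the centre of a spiral of infinite length.

In \cite{CKO} the matching conditions were used to justify the logarithmic spirals of Prandtl and Alexander, for which \eqref{decay} follows from an explicit formula. Nonsymmetric logarithmic spirals were found in \cite{CKO2}, and Jeong and Said \cite{JS} developed a theory of general flows with logarithmic spiral symmetry. The closest work to ours is \cite{BCS}. It contains a steady version of the theorem of \cite{CKO}, still with a decay hypothesis. It also shows that the velocity part of \eqref{decay} holds for Kaden's approximate spiral when $2/3<\mu<1$ and fails when $\mu=2/3$.

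Algebraic spiral solutions with distributed vorticity were constructed by Elling \cite{Elling} and by Shao, Wei and Zhang \cite{SWZ1}. In \cite{SWZ2} the latter authors constructed monotone algebraic spiral sheets for all $\mu>1/2$, with $m$-fold symmetry and $m$ large. These papers check the equations at the centre for the particular symmetric solutions that they construct. Theorems~\ref{thm_main} and~\ref{thm_decay} concern arbitrary solutions.

\subsection{Ideas of the proofs}

Under \eqref{matching} the only obstruction to \eqref{euler} is a point force $F$, and $F\ne0$ requires $\int_{B_r}|w|^2\gtrsim r$. For a monotone spiral the product of the polar components of $w-\mu z$ has a sign on $\Sigma$, and this turns out to be incompatible with a force.

For a spiral of bounded pitch with too much energy near $0$, we rescale. The turns become dense and the limit is a steady flow with closed streamlines. The limit still depends on $\mu$: a streamline enclosing area $A$ must have circulation proportional to $A^{\lambda/2}$. This gives Theorem~\ref{thm_decay}(ii).

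The examples are built in hodograph variables. For $\mu=2/3$ they are modelled on the steady flows with stream function $(r-\ve\re z)^{1/2}$, which appear in the classification of Luo and Shvydkoy \cite{LS}.

Section~\ref{sec_prelim} introduces the force, and Section~\ref{sec_flow} describes the flow between the branches. Theorems~\ref{thm_main} and~\ref{thm_decay} are proved in Section~\ref{sec_weak}, and Theorem~\ref{thm_sharp} in Section~\ref{sec_sharp}.

\section{Preliminaries}\label{sec_prelim}

We write $s=\log r$, $\T=\R/2\pi\mathbb Z$, $\p_z=\frac12(\p_1-i\p_2)$ and $\na^\perp=(-\p_2,\p_1)$. The mean of $f$ in $\theta$ is $\av f$, and its jump across $\Sigma$ in the direction of $n$ is $[f]$. Polar components of a vector carry the superscripts $r$ and $\theta$.

A point has zero capacity, so $\dv w=0$ in all of $D$. Hence $w=\na^\perp\psi$ with $\psi\in H^1_\loc(D)$. We introduce the pseudovelocity $u$, its potential $\chi$, and the Bernoulli function $P$:
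\begin{gather*}
u\coloneqq w-\mu z,\qquad \chi\coloneqq\re\Phi-\tfrac12\mu r^2,\\
P\coloneqq q+\tfrac12|u|^2-\tfrac12\mu(1-\mu)r^2=(1-2\mu)\chi+q_0 .
\end{gather*}
Off $\Sigma$ we have $u=\na\chi$ and $\dv u=-2\mu$. If $\mu\ne1/2$ we absorb $q_0$ into $\Phi$. The matching conditions read
\begin{equation}\label{matching2}
u\cdot n=0,\qquad [P]=\tfrac12[|u|^2]\qquad\text{on }\Sigma .
\end{equation}
The first one says that $\mathrm d\psi=-\mu r^2\mathrm d\theta$ along $\Sigma$. When it holds, the harmonic function $\psi$ has smooth boundary values, so $w$ is smooth up to each side of $\Sigma$.

\begin{proposition}[The point force]\label{prop_force}
If $v$ is a weak solution, then \eqref{matching} holds. Conversely, if \eqref{matching} holds, there is $F\in\R^2$ such that
\begin{equation}\label{force}
\Lambda(\varphi)\coloneqq\int\big((4\mu-1)u\cdot\varphi-u\otimes u:\na\varphi\big)=F\cdot\varphi(0)
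\end{equation}
for all divergence-free $\varphi\in C_0^\infty(D)$, and $v$ is a weak solution exactly when $F=0$. Moreover,
\begin{equation}\label{momentum}
\p_z(u^2)+\na P+(4\mu-1)u=F\delta_0
\end{equation}
holds against all test fields that are constant near $0$, and for small $r$
\begin{equation}\label{force_bound}
|F|\le Cr^{-1}\int_{B_r}|u|^2+Cr .
\end{equation}
\end{proposition}

\begin{proof}
Since $\dv w=0$, the distribution $\p_tv+\dv(v\otimes v)$ equals $t^{\mu-2}$ times
\[
\dv(u\otimes u)+(4\mu-1)u+(\mu^2-\mu)z
\]
evaluated at $z/t^\mu$. The last term is a gradient. So $v$ is a weak solution if and only if $\Lambda$ vanishes on divergence-free fields, and \eqref{force} is equivalent to the forced equation in Theorem~\ref{thm_sharp}.

Put $\tilde q=P-\frac12|u|^2$ and note that $\p_z(u^2)=\dv(u\otimes u-\frac12|u|^2I)$. Off $\Sigma$ we have $\p_z(u^2)=-2\mu u$ and $\na P=(1-2\mu)u$. Therefore, in $D\setminus\{0\}$,
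\begin{equation}\label{jumps}
\dv(u\otimes u)+\na\tilde q+(4\mu-1)u=\big((u\cdot n)[u]+[q]n\big)\delta_\Sigma .
\end{equation}
Suppose that $v$ is a weak solution. By de Rham's theorem, the left side vanishes when $\tilde q$ is replaced by a suitable distribution $\tilde q_1$. Then $\na(\tilde q-\tilde q_1)$ is a measure carried by $\Sigma$. So $\tilde q-\tilde q_1$ is a function that is locally constant off $\Sigma$, and we absorb it into $q_0$. The right side of \eqref{jumps} then vanishes. As $[u]$ is tangential and is nonzero on a dense subset of $\Sigma$, we obtain \eqref{matching}.

Now suppose \eqref{matching}. By \eqref{jumps}, $\Lambda$ vanishes on divergence-free fields supported away from $0$. Let $\varphi=\na^\perp g$ with $g(0)=0$, and let $\zeta\in C_0^\infty(B_1)$ equal $1$ near $0$. Then $\Lambda(\varphi)=\Lambda(\varphi_r)$, where $\varphi_r=\na^\perp(\zeta(\cdot/r)g)$. If $\varphi(0)=0$, the fields $\varphi_r$ are bounded in $C^1$, and letting $r\to0$ gives $\Lambda(\varphi)=0$. This proves \eqref{force}. In general $|\varphi_r|+r|\na\varphi_r|\le C$, which gives \eqref{force_bound}. A test field that is constant near $0$ is the sum of a divergence-free one and one supported away from $0$. This gives \eqref{momentum}.
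\end{proof}

If $P$ is integrable near $0$, then \eqref{momentum} holds for all test fields, by approximation. Recall that $\p_z(1/z^*)=\pi\delta_0$. For the flow \eqref{ray}, both $P$ and $u^2-1/z^*$ are bounded near $0$, so $F=\pi$.

We also need a form of the energy balance.

\begin{lemma}\label{lem_energy}
Assume \eqref{matching} and $\mu\ne0$. Let $f\in C^1(\R)$, and suppose that $f(\psi)$ vanishes near the boundary of an annulus $\mathcal A\Subset D\setminus\{0\}$. Then
\begin{equation}\label{energy}
\int_{\mathcal A}|\na\psi|^2\Big(\lambda f(\psi)+\tfrac12f'(\psi)\,z\cdot\na\psi\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The field
\[
Z=\tfrac12|w|^2u+qw=\big((1-2\mu)\re\Phi+q_0+\mu z\cdot w\big)w-\tfrac12\mu|w|^2z
\]
has continuous normal component on $\Sigma$. Off $\Sigma$ it satisfies $\dv Z=(1-2\mu)|w|^2$ and $Z\cdot\na\psi=-\frac12\mu|w|^2z\cdot\na\psi$. Now integrate $\dv(f(\psi)Z)$.
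\end{proof}

\section{The velocity field between the branches}\label{sec_flow}

In this section and the next, $\Sigma$ is a spiral and \eqref{matching} holds. All statements concern a neighbourhood of $0$, and we increase $\theta_0$ when needed.

\subsection{The winding angle}

After relabelling the branches and shifting their arguments by multiples of $2\pi$, we may assume
\[
\rho_0>\rho_1>\rho_2>\cdots,\qquad\text{where }\rho_{m+M}(\theta)\coloneqq\rho_m(\theta+2\pi).
\]
Define the cross-sections and the tails of the channels between the branches by
\[
\ell_m(\theta)=\{r\ee^{i\theta}\colon\rho_{m+1}(\theta)<r<\rho_m(\theta)\},\qquad
\Omega_m(\theta)=\bigcup_{\theta'>\theta}\ell_m(\theta'),
\]
and put $\Omega(\theta)=\bigcup_{m=0}^{M-1}\Omega_m(\theta)$. Each small $z\notin\Sigma\cup\{0\}$ lies on $\ell_m(\theta)$ for exactly one pair $(m,\theta)$ with $0\le m<M$. We call this $\theta$ the \emph{winding angle} $\Theta(z)$. It plays the role of the winding number in \cite{CKO}. Along each ray it is a nonincreasing function of $r$. Finally, set
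\[
E(\theta)=\int_{\Omega(\theta)}|u|^2,\qquad T(\theta)=\sum_{m=0}^{2M-1}\int_{\ell_m(\theta)}|u|^2r\dd r ,
\]
so that $\int_\theta^{\theta+2\pi}T=E(\theta)-E(\theta+4\pi)$.

The closure of $\Omega(\theta)$ is bounded by one turn of the spiral and a radial segment. If the pitch is bounded, there is therefore $K>1$ with
\begin{equation}\label{round}
B_{\rho_0(\theta)/K}\subset\overline{\Omega(\theta+4\pi)}\subset\overline{\Omega(\theta)}\subset B_{K\rho_0(\theta)} .
\end{equation}
In that case the Cauchy--Schwarz inequality also gives
\begin{equation}\label{osc}
\operatorname*{osc}_{\ell_m(\theta)}\chi\le\sqrt{2\pi L\,T(\theta)},\qquad 0\le m<2M .
\end{equation}

\subsection{The Bernoulli function}

Let $g$ be bounded on $\Omega_m(\theta)$ and Lipschitz away from $0$, with $\na g\in L^2$. We integrate by parts, using $u\cdot n=0$ and cut-offs at $0$ whose gradients tend to $0$ in $L^2$. This gives
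\begin{equation}\label{green}
\int_{\Omega_m(\theta)}u\cdot\na g=2\mu\int_{\Omega_m(\theta)}g-\int_{\ell_m(\theta)}g\,u^\theta\dd r .
\end{equation}
Let $\overline P_m(\theta)$ be the mean of the two limits of $P$ at $\rho_m(\theta)\ee^{i\theta}$.

\begin{lemma}\label{lem_channel}
The following hold for every spiral.
\begin{enumerate}
\item[(i)] $\int_{\ell_m(\theta)}u^\theta\dd r=2\mu|\Omega_m(\theta)|$.
\item[(ii)] In $\Omega_m(\theta)$ we have $\chi\ge\inf_{\ell_m(\theta)}\chi$ if $\mu\ge0$, and $\chi\le\sup_{\ell_m(\theta)}\chi$ if $\mu\le0$.
\item[(iii)] If $\mu\notin(0,1/2)$, then $P$ is bounded above and $[P]$ is bounded. If moreover $\mu\ne1/2$, each $\overline P_m$ is eventually monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take $g=1$ in \eqref{green}. For (ii) with $\mu\geq0$ take $g=\min\{(k-\chi)_+,1\}$, where $k=\inf_{\ell_m(\theta)}\chi$. Then $-\int|\na g|^2=2\mu\int g\ge0$, so $g=0$. The case $\mu\le0$ is symmetric.

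Claim (iii) is clear for $\mu=1/2$, since $P$ is then constant in each channel. Otherwise the upper bound on $P=(1-2\mu)\chi$ follows from (ii). Let a prime denote the arclength derivative along a branch. Since $\na P=(1-2\mu)u$, the conditions \eqref{matching2} give
\begin{equation}\label{ode}
\overline P_m'\,[P]'=(1-2\mu)^2[P].
\end{equation}
Thus $[P]$ has no nonzero critical value. It cannot vanish on an arc, because $[u]$ would vanish there too. By Rolle's theorem it has at most one zero. So \eqref{ode} shows that $|[P]|$ and $\overline P_m$ are eventually monotone in the same direction. If they decrease as $\theta\to\infty$, then $[P]$ is bounded. If they increase, then $\overline P_m$ is bounded below while both limits of $P$ are bounded above, and again $[P]$ is bounded.
\end{proof}

\begin{lemma}\label{lem_P}
If the pitch is bounded and $\mu\notin[0,1/2]$, then $P=\beta(\Theta)+O(1)$ for a nonincreasing function $\beta$.
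\end{lemma}

\begin{proof}
Call $\theta$ good if $T(\theta)\le1$. Since $T$ is integrable, every sufficiently distant interval of length $1$ contains a good angle. For good $\theta$, \eqref{osc} and the bound on $[P]$ show that $P$ has bounded oscillation on $\ell_0(\theta)\cup\dots\cup\ell_{2M-1}(\theta)$. Hence, for $0\le m\le M$, both $\overline P_m(\theta)$ and $\overline P_m(\theta+2\pi)$ equal $\overline P_0(\theta)+O(1)$. By monotonicity the same is true of $\overline P_m$ on all of $[\theta,\theta+2\pi]$.

Up to a bounded term, $P$ is harmonic in each channel. The maximum principle between two good cross-sections at angular distance at most $2\pi$ now gives $P=\overline P_0(\Theta)+O(1)$. If $\overline P_0$ is nonincreasing, take $\beta=\overline P_0$. Otherwise $\overline P_0$ is bounded, and we take $\beta=0$.
\end{proof}

\subsection{The direction of the flow}

Let $\psi_m(\theta)=\psi(\rho_m(\theta)\ee^{i\theta})$, so that $\psi_m'=-\mu\rho_m^2$. Put $\varsigma=1$ if $\mu\ge0$ and $\varsigma=-1$ if $\mu<0$. Up to a small error, the fluid turns in the direction given by $\varsigma$.

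\begin{lemma}\label{lem_cone}
Let the pitch be bounded by $L$, and let $0<\alpha<\min\{4,\sqrt{1+L^{-2}}\}$. Then $u=U+R$, where $|U^r|\le L\varsigma U^\theta$ and, for some $r_0>0$,
\[
\int_{B_{r_0}}\Big(|R|^2+r^{-2}|\psi-\psi_0(\Theta)|^2\Big)r^{-\alpha}<\infty .
\]
\end{lemma}

\begin{proof}
In this proof all derivatives and integrals are taken in the variables $(s,\theta)$. Extend the functions $\rho_m$ by constants to $\theta\le\theta_0$. Let $\eta$ be the bounded harmonic function on $\{\log\rho_{m+1}<s<\log\rho_m\}\subset\R^2$ that equals $0$ on the lower boundary and $1$ on the upper one. Compare $\eta$ with its translates in the directions $(1,\pm1/L)$. The maximum principle gives $|\eta_\theta|\le L\eta_s$.

Put $A_m(\theta)=|\Omega_m(\theta)|$ and, in the $m$-th channel, $\tilde\psi=\psi_{m+1}+2\mu A_m\eta$. By Lemma~\ref{lem_channel}(i), $h=\psi-\tilde\psi$ vanishes on $\Sigma$. Since $A_m'=\frac12(\rho_{m+1}^2-\rho_m^2)$ and the pitch is bounded, $A_m$, $A_m'$, $A_m''$ and $\psi_{m+1}''$ are all $O(r^2)$. Therefore, in each channel,
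\begin{gather*}
\tilde\psi=\psi_0(\Theta)+O(r^2),\qquad\na\tilde\psi=2\mu A_m\na\eta+O(r^2),\\
\Delta\tilde\psi=(\psi_{m+1}''-2\mu A_m''\eta)+\p_\theta(4\mu A_m'\eta)=O(r^2)+\p_\theta O(r^2).
\end{gather*}
Define $(rU^r,rU^\theta)=2\mu A_m(-\eta_\theta,\eta_s)$. It remains to show that $\int(h^2+|\na h|^2)\ee^{-\alpha s}<\infty$.

Every small circle meets $\Sigma$, and so does every radial segment of length $2\pi L$ in $s$. The one-dimensional Poincar\'e inequalities in the two directions give
\begin{equation}\label{poincare}
\int|\na f|^2\ge\tfrac14(1+L^{-2})\int f^2
\end{equation}
for $f$ vanishing on $\Sigma$ and compactly supported in a half-cylinder $s<s_1$. Also $h\in L^2$, because $|h|\le|\psi-\psi_m|+Cr^2$ and $\psi_s\in L^2$.

Let $g(s)=\zeta(s)\min\{\ee^{-\alpha s/2},n\}$, where $\zeta$ is supported in $s<s_1$ and equals $1$ for $s<s_1-1$. Test the equation $\Delta h=-\Delta\tilde\psi$ with $g^2h$ in each channel. A further cut-off at $s=-\infty$ can be removed because $h\in L^2$. Using $\alpha<4$, we obtain
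\[
\int|\na(gh)|^2\le\frac{\alpha^2}4\int(gh)^2+C\|\na(gh)\|_{L^2}+C,
\]
with $C$ independent of $n$. By \eqref{poincare} the first term on the right is absorbed. Now let $n\to\infty$.
\end{proof}

\section{Spiral vortex sheets as weak solutions}\label{sec_weak}

By Proposition~\ref{prop_force}, Theorem~\ref{thm_main} amounts to showing that $F=0$. If $\mu<0$ or $\mu>2/3$, then $2\lambda>1$, so Theorem~\ref{thm_decay}(ii) holds with some $\alpha>1$. If $0\le\mu\le1/2$, then Theorem~\ref{thm_decay}(i) gives $\int_{B_r}|w|^2=o(r)$. In both cases $F=0$ by \eqref{force_bound}. It therefore suffices to prove Theorem~\ref{thm_main}(b) and Theorem~\ref{thm_decay}.

\subsection{Monotone spirals}

Here we prove Theorem~\ref{thm_main}(b). Almost every small circle meets $\Sigma$ in exactly $M$ points. The oscillation of $P$ on such a circle is at most $C+C\int_0^{2\pi}|u|r\dd\theta$. For $M=1$ this holds because the circle minus a point is connected. For $\mu\notin(0,1/2)$ it follows from Lemma~\ref{lem_channel}(iii). Hence $P-\av P\in L^2$ near $0$.

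Subtract from \eqref{momentum} its average over all rotations. With $Q=u^2-\ee^{2i\theta}\av{\ee^{-2i\theta}u^2}$ we get
\[
\p_zQ+\na(P-\av P)+(4\mu-1)\big(u-\ee^{i\theta}\av{\ee^{-i\theta}u}\big)=F\delta_0 .
\]
All the functions here are integrable, so this holds for all test fields. By elliptic regularity, $Q-F/(\pi z^*)\in L^2$ near $0$. Testing \eqref{force} with the fields $\zeta(r)\,iz$ gives
\[
2\pi r^2\av{u^ru^\theta}=(1-4\mu)\int_{B_r}|z|u^\theta=O(r^2).
\]
Since $\im(\ee^{-2i\theta}u^2)=2u^ru^\theta$, we conclude that
\begin{equation}\label{asym}
u^ru^\theta-\im\frac F{2\pi z}\in L^2\quad\text{near }0 .
\end{equation}

Suppose that $F\ne0$. Choose $\theta_*$ with $\im(F\ee^{-i\theta_*})>0$, and put $r_n=\rho_0(\theta_*+2\pi n)$. In the variables $(s,\theta)$ let
\[
V=\chi_s\chi_\theta=r^2u^ru^\theta,\qquad V_n(s,\theta)=r_n^{-1}V(s+\log r_n,\theta).
\]
By \eqref{asym}, $V_n\to\frac1{2\pi}\ee^s\im(F\ee^{-i\theta})$ in $L^2_\loc$. The limit is continuous and is positive at $(0,\theta_*)$.

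On both sides of $\Sigma$ we have $u^r=(\rho_m'/\rho_m)u^\theta$, and so $V\le0$. Off $\Sigma$, the function $V+\mu r^2\chi_\theta=-\frac12\im\big((zw^*)^2\big)$ is harmonic, and so is $\chi_\theta$. Thus
\[
\Delta V=4\mu r^2\chi_\theta-4\mu\,\p_s(r^2\chi_\theta),\qquad\chi_\theta\in L^2(\mathrm ds\,\mathrm d\theta).
\]
For $\delta>0$ the function $(V_n-\delta)_+$ vanishes near the rescaled sheet, so it can be used in Caccioppoli's inequality. Letting $\delta\to0$, we find that $(V_n)_+$ is bounded in $H^1_\loc$.

The rescaled sheet passes through $(0,\theta_*)$. It therefore meets every circle of radius less than $1$ about this point, and $(V_n)_+$ has a zero on each such circle. The Poincar\'e inequality on these circles gives
\[
\int_{s^2+(\theta-\theta_*)^2<1}\frac{(V_n)_+^2}{s^2+(\theta-\theta_*)^2}\le C .
\]
By Fatou's lemma the limit satisfies the same bound. This contradicts its positivity at $(0,\theta_*)$. Hence $F=0$.\qed

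\subsection{The range $0\le\mu\le1/2$}

Here we prove Theorem~\ref{thm_decay}(i). It suffices to show that
\begin{equation}\label{PL2}
P\in L^2\quad\text{near }0 .
\end{equation}
Indeed, \eqref{momentum} then gives $u^2-F/(\pi z^*)\in L^2$ near $0$. By Lemma~\ref{lem_cone} with $\alpha=1$, it follows that $\delta\,U(\delta z)^2\to F/(\pi z^*)$ locally in measure as $\delta\to0$. The values of $-\ee^{-2i\theta}U^2$ lie in the closed sector $|\arg|\le2\arctan L<\pi$. So $-F/z$ lies in this sector for almost every $z$. This forces $F=0$, and then $u^2\in L^2$.

For $\mu=1/2$ the function $P$ is bounded. For $\mu=0$ it is bounded by Lemma~\ref{lem_channel}(ii). From now on let $0<\mu<1/2$.

\texttt{Step 1.} We prove a virial inequality.

Let $k=k(\theta)$ be the infimum of $\chi$ on $\ell_0(\theta)\cup\dots\cup\ell_{M-1}(\theta)$. By Lemma~\ref{lem_channel}(ii), $\chi\ge k$ on $\Omega(\theta)$, and $k$ is nondecreasing. Take $g=\min\{\chi-\inf_{\ell_m(\theta)}\chi,\,n\}$ in \eqref{green} and let $n\to\infty$. This shows that $\chi$ is integrable. Summing over $M\le m<2M$ and using \eqref{osc}, we also get
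\begin{equation}\label{kinematic}
E(\theta+2\pi)\le2\mu\int_{\Omega(\theta+2\pi)}(\chi-k)+CT(\theta).
\end{equation}

The field $Y=(z\cdot u)u+\big((1-2\mu)(\chi-k)-\frac12|u|^2\big)z$ has continuous normal component on $\Sigma$, and
\[
\dv Y=2(1-2\mu)(\chi-k)+(1-4\mu)\,z\cdot u .
\]
Fix $0\le j<M$ and integrate this identity over $\Omega_j(\theta)\cup\dots\cup\Omega_{j+M-1}(\theta)$. This set contains $\Omega(\theta+2\pi)$ and is contained in $\Omega(\theta)$. It is enclosed by one turn of the $j$-th branch and a radial segment. The origin contributes nothing, since $Y/r$ is integrable. The flux through the segment is at most $T(\theta)$. The flux through the turn is
\[
(1-2\mu)\int_\theta^{\theta+2\pi}(\chi_j-k)\rho_j^2\dd\theta'-\tfrac12I_j,\qquad I_j\coloneqq\int_\theta^{\theta+2\pi}|u|^2\rho_j^2\dd\theta' ,
\]
where $\chi_j$ and $u$ are the limits from the inner side of the branch. The bound on the pitch gives
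\begin{equation}\label{wall}
|\chi_j(\theta')-\chi_j(\theta)|\le C\sqrt{I_j},\qquad\theta\le\theta'\le\theta+2\pi .
\end{equation}
By Young's inequality, with all functions evaluated at $\theta$,
\begin{equation}\label{virial}
\int_{\Omega(\theta+2\pi)}(\chi-k)+I_j\le C\big(\rho_0^2(\chi_j-k)+T+\rho_0^4+\rho_0^2\sqrt E\big).
\end{equation}

\texttt{Step 2.} We show that $\rho_0$ and $E$ decay exponentially in $\theta$.

Choose $j$ with $\inf_{\ell_j(\theta)}\chi=k$. Then $\chi_j-k\le C\sqrt T$ by \eqref{osc}. So \eqref{kinematic} and \eqref{virial} give
\[
E(\theta+2\pi)\le C\big(T+\rho_0^4+\rho_0^2\sqrt E\big)(\theta).
\]
Let $\theta_n=\theta_0+4\pi n$, $E_n=E(\theta_n)$ and $r_n^2=|\Omega(\theta_n)|$. By \eqref{round}, $r_n\asymp r_{n+1}\asymp\rho_0(\theta_n)$. Integrating the last inequality over $(\theta_n,\theta_n+2\pi)$ gives $E_{n+1}\le C(E_n-E_{n+1}+r_n^4+r_n^2\sqrt{E_n})$. Hence
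\begin{equation}\label{rec}
E_{n+1}\le\gamma E_n+Cr_n^4\qquad\text{for some }\gamma<1 .
\end{equation}
Next, sum Lemma~\ref{lem_channel}(i) over $0\le m<M$, integrate over $(\theta_n,\theta_{n+1})$, and apply the Cauchy--Schwarz inequality. The result is
\[
r_n^4\le CE_n\big(1-r_{n+1}^2/r_n^2\big).
\]
So there is $\gamma'<1$ such that, for every $n$, either $E_{n+1}\le\gamma'E_n$ or $r_{n+1}\le\gamma'r_n$. Both sequences are nonincreasing, so $r_n^5\le CE_nr_n\le C(\gamma')^n$. By \eqref{rec}, $E_n$ decays exponentially too.

\texttt{Step 3.} We prove \eqref{PL2}.

By Step 2, $\rho_0+\sqrt T$ is integrable. Choose $\theta'$ such that the numbers $\delta_n=(\rho_0+\sqrt T)(\theta'+2\pi n)$ are summable. Fix $j$ and put $x_n=1+\chi_j(\theta'+2\pi n)-k(\theta')\ge1$. By \eqref{wall} and \eqref{virial}, $x_{n+1}\le(1+C\delta_n)x_n$, so $x_n$ is bounded. Hence the nondecreasing function $\inf_{\ell_j(\theta)}\chi$ is bounded. By \eqref{osc}, $\chi^2\le C+CT(\theta)$ on $\ell_j(\theta)$. Since $T$ is integrable, \eqref{PL2} follows.\qed

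\subsection{Kaden's law as an upper bound}

Here we prove Theorem~\ref{thm_decay}(ii). Note that $\lambda>0$. Fix $\alpha>0$ as in the theorem and put $\mathcal E(r)=\int_{r<|z|<2r}|u|^2$. Suppose, for a contradiction, that $\mathcal E(t_n)/t_n^\alpha\to\infty$ along a sequence $t_n\to0$.

\texttt{Step 1.} We rescale and pass to the limit.

We select scales in the manner of P\'olya peaks. Let $\omega(t)=\max\{t^\alpha,t^{-1}\}$, which is submultiplicative. Let $r_n$ maximize $\mathcal E(r)/\omega(r/t_n)$ on a fixed small interval $(0,r_0]$, and put $\mathcal E_n=\mathcal E(r_n)$. Then
\begin{equation}\label{peak}
\mathcal E_n/r_n^\alpha\to\infty,\qquad\mathcal E(tr_n)\le\omega(t)\,\mathcal E_n\quad\text{for }tr_n\le r_0 .
\end{equation}
In particular $r_n\to0$ and $r_n^2/\mathcal E_n\to0$. Define
\[
u_n=\frac{\varsigma r_n}{\sqrt{\mathcal E_n}}u(r_n\cdot),\qquad
\psi^{(n)}=\frac{\varsigma}{\sqrt{\mathcal E_n}}\psi(r_n\cdot)-c_n,\qquad
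P_n=\frac{r_n^2}{\mathcal E_n}P(r_n\cdot)-c_n' .
\]
The constants are chosen so that $\psi^{(n)}$ and $P_n$ have zero average against a fixed bump function. All local spaces below refer to $\C\setminus\{0\}$. By \eqref{peak} and \eqref{momentum}, $u_n$ is bounded in $L^2_\loc$ and
\begin{equation}\label{rescaled}
\p_z(u_n^2)+\na P_n\to0\quad\text{in }L^2_\loc .
\end{equation}
Hence the average of $P_n$ against any fixed bump function is bounded.

By Lemma~\ref{lem_P}, $P_n=\beta_n+o(1)$ uniformly, where $\beta_n$ is the corresponding rescaling of $\beta(\Theta)$. The function $\beta_n$ is nondecreasing along rays. By \eqref{round}, $\beta_n(z)\le\beta_n(z')$ whenever $|z'|\ge K^2|z|$. Together with the bound on averages, this shows that $\beta_n$ is locally uniformly bounded. Its sublevel sets are rescaled sets $\Omega(\theta)$, whose perimeters are locally uniformly bounded. By the coarea formula, $\beta_n$ is bounded in $BV_\loc$. So, along a subsequence, $P_n$ converges in $L^p_\loc$ for every $p<\infty$.

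By \eqref{rescaled} and interior estimates for $\p_z$, a subsequence of $u_n^2$ converges in every $L^p_\loc$ as well. By Lemma~\ref{lem_cone} and \eqref{peak}, $u_n$ differs by $o(1)$ in $L^2_\loc$ from a field with values in the cone $|U^r|\le LU^\theta$. Squaring is a homeomorphism of this cone onto its image. Hence a subsequence of $u_n$ converges almost everywhere, and then in every $L^p_\loc$. Consequently $\psi^{(n)}$ converges in every $W^{1,p}_\loc$.

For the rest of the proof $u$, $\psi$ and $P$ denote the limits. They satisfy
\begin{equation}\label{limit}
u=\na^\perp\psi\not\equiv0,\qquad|\psi_\theta|\le Lr\psi_r,\qquad\p_z(u^2)+\na P=0,
\end{equation}
and
\begin{equation}\label{growth}
\int_{t<|z|<2t}|u|^2\le t^\alpha\qquad\text{for }t\ge1 .
\end{equation}
The function $P$ is nondecreasing along almost every ray. By Lemmas~\ref{lem_P} and~\ref{lem_cone}, $\psi^{(n)}$ and $P_n$ are, up to $o(1)$ in $L^2_\loc$, nonincreasing functions of the same variable $\Theta(r_n\cdot)$. Therefore
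\begin{equation}\label{comon}
\big(\psi(z)-\psi(z')\big)\big(P(z)-P(z')\big)\ge0
\end{equation}
for $z,z'$ outside a null set.

\texttt{Step 2.} We identify $P$ as a function of $\psi$.

Let $I=(\inf\psi,\sup\psi)$ and $\mathcal O=\psi^{-1}(I)$. For $c\in I$ let $A(c)=|\{\psi<c\}|$. By \eqref{limit}, $\psi(z)\le\psi(z')$ whenever $|z'|\ge\ee^{\pi L}|z|$. So $\psi\colon\mathcal O\to I$ is proper, $\psi$ takes every value in $I$ on every ray, and $0<A<\infty$. By \eqref{comon} there is a nondecreasing $b\colon I\to\R$ with $b(\psi-)\le P\le b(\psi+)$ almost everywhere in $\mathcal O$.

Let $f$ be continuous and supported in a fixed compact subset of $I$. Since $|\na\psi|\le C\psi_r$, H\"older's inequality and integration along rays give, for every $p>1$,
\[
\int|f(\psi)||\na\psi|^2\le C\Big(\int|f(\psi)|^p\psi_r\Big)^{1/p}\le C\|f\|_{L^p}.
\]
So there is $\Gamma\geq0$, locally in every $L^p$ with $p<\infty$, such that
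\[
\int f(\psi)|\na\psi|^2=\int_If\,\Gamma\dd c .
\]
It is the circulation along the streamline $\{\psi=c\}$, and it has positive integral over every subinterval of $I$.

Let $f\in C_0^\infty(I)$. Testing the equation in \eqref{limit} with $f(\psi)z$ gives
\begin{equation}\label{poh}
\frac12\int|u|^2f'(\psi)\,z\cdot\na\psi=\int P\dv\big(f(\psi)z\big).
\end{equation}
The identity \eqref{energy} is invariant under our rescaling, and it passes to the limit by Step~1. Combining it with \eqref{poh} and integrating by parts along rays, we get
\[
\int_0^{2\pi}\!\!\int_0^\infty r^2f(\psi)\,\mathrm d_rP\dd\theta=\lambda\int_If\,\Gamma\dd c .
\]
On almost every ray, $\psi$ pushes the nonnegative measure $\mathrm d_rP$ forward to $\mathrm db$ on $I$. Hence $\mathrm db\le C\Gamma\,\mathrm dc$ locally. So $b$ is locally absolutely continuous and $P=b(\psi)$ in $\mathcal O$. Since $A=\frac12\int r^2\dd\theta$ along almost every level set, the identity becomes
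\begin{equation}\label{bprime}
2Ab'=\lambda\Gamma\qquad\text{a.e. in }I .
\end{equation}

We claim that $\psi$ does not attain its supremum. Otherwise $\psi$ is constant outside some disc. Take a smooth nondecreasing $f$ that vanishes near $\inf\psi$, with $0\ne f'\in C_0^\infty(I)$. Test the equation with $\zeta(r)f(\psi)z$, where $\zeta\ge0$ is a cut-off equal to $1$ on that disc. The left side of \eqref{poh} is unchanged and is positive. The right side becomes $-\iint r^2\zeta f(\psi)\,\mathrm d_rP\dd\theta\le0$. This contradiction proves the claim. Thus $\mathcal O$ contains the exterior of a disc.

\texttt{Step 3.} We show that $\Delta\psi=b'(\psi)\mathbf 1_{\{u\ne0\}}$ in $\mathcal O$.

On compact subsets of $\mathcal O$ we have
\[
\int|f(\psi)|^4|\na\psi|^4\le\Big(\int|f|^8\,\Gamma\Big)^{1/2}\Big(\int|\na\psi|^6\Big)^{1/2}.
\]
By \eqref{bprime}, $b'$ is locally in every $L^p$. Approximating it by smooth functions, we obtain $\na P=b'(\psi)\na\psi\in L^4_\loc(\mathcal O)$. Then $u^2\in W^{1,4}_\loc(\mathcal O)$, so $u$ is continuous in $\mathcal O$. It follows that $\Gamma$ and $b'$ are locally bounded. The equation now reads $\p_z(u^2)=ib'(\psi)u$.

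Near a given point there is a unit complex number $d$ such that the values of $u/d$ lie in a sector $|\arg|\le\gamma<\pi/2$. For $\delta>0$ put $u_\delta=d\sqrt{(u/d)^2+\delta}$, with the principal root. Then $|u|\le C|u_\delta|$, $u_\delta\to u$, and $\p_zu_\delta=ib'(\psi)u/(2u_\delta)$. Let $\delta\to0$ and use $\p_zu=\frac i2\Delta\psi$. This proves the claim.

In particular $\psi\in W^{2,p}_\loc(\mathcal O)$ for all $p<\infty$, and $\psi$ is subharmonic in $\mathcal O$. For $f\in C_0^\infty(I)$ we have
\begin{equation}\label{dGamma}
-\int_If'\,\Gamma\dd c=\int f(\psi)\Delta\psi .
\end{equation}
So $\Gamma$ is nondecreasing, and hence positive. By \eqref{bprime}, $b'$ is locally bounded below by a positive constant.

\texttt{Step 4.} We show that $u\ne0$ almost everywhere in $\mathcal O$.

We use the nondegeneracy argument from the theory of obstacle problems; compare \cite{CS}. First, $u$ cannot vanish on a disc $\mathcal B\subset\mathcal O$. Otherwise $\psi$ would have an interior maximum in the connected open set $\{tz\colon z\in\mathcal B,\ 0<t\le1\}\cap\mathcal O$. It would then be constant there, although it takes every value in $I$ on every ray.

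Fix $z_0\in\mathcal O$ and choose $a>0$ such that $b'\ge8a$ near $\psi(z_0)$. Let $u(z_1)\ne0$ with $z_1$ close to $z_0$, and let $\delta$ be small. At an interior maximum point $z_2$ of $\psi-a|z-z_1|^2$ on $\{|z-z_1|\le\delta\}$ we would have $\na\psi(z_2)=2a(z_2-z_1)$. This forces $z_2\ne z_1$ and $u(z_2)\ne0$. By Step~3 the function is then strictly subharmonic near $z_2$, which is impossible. So the maximum is attained on the boundary. Letting $z_1\to z_0$ gives
\[
\max_{|z-z_0|=\delta}\psi\ge\psi(z_0)+a\delta^2 .
\]
On the other hand, $\na\psi\in W^{1,4}_\loc$ is differentiable, with zero derivative, at almost every point of its zero set. At such a point $\psi-\psi(z_0)=o(|z-z_0|^2)$. Hence the zero set is null.

\texttt{Step 5.} We conclude.

By Step~4, $A$ is continuous and $\Delta\psi=\lambda\Gamma(\psi)/(2A(\psi))$ almost everywhere in $\mathcal O$. So \eqref{dGamma} reads $\mathrm d\Gamma=\frac\lambda2\Gamma\,\mathrm dA/A$, and
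\[
\Gamma=c_0A^{\lambda/2},\qquad\Delta\psi=\tfrac12\lambda c_0A(\psi)^{\lambda/2-1}
\]
for some $c_0>0$. Since $A(\psi(z))\asymp|z|^2$, we have $\Delta\psi\ge c|z|^{\lambda-2}$ for large $|z|$. The circulation on the circle $|z|=t$ is therefore at least $ct^\lambda$ for large $t$. By the Cauchy--Schwarz inequality, the left side of \eqref{growth} is at least $ct^{2\lambda}$. This contradicts $\alpha<2\lambda$. Hence $\mathcal E(r)=O(r^\alpha)$, and summing over dyadic annuli completes the proof.\qed

\section{Sharpness of Theorem~\ref{thm_main}}\label{sec_sharp}

In this section we prove Theorem~\ref{thm_sharp}. Throughout, $1/2<\mu\le2/3$, so $0<\lambda\le1/2$.

\subsection{Hodograph variables}

We use a partial hodograph transform, as in \cite{KNS}. We parametrize the streamlines so that the sheet becomes a fixed curve; coordinates that follow the spiral were used in \cite{Elling}. Let $N\ge1$ and $\vartheta(y)=N\ee^{-y/\mu}$. We look for a flow in the form
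\begin{equation}\label{ansatz}
\log r=X(y)+\sigma(y,\theta),\qquad\psi=\frac N\lambda\ee^{\lambda X(y)},\qquad\Sigma=\{\theta=\vartheta(y)\},
\end{equation}
where $(y,\theta)$ ranges over $(-\infty,0)\times\T$ or over $\R\times\T$. Write $J=X'$, $\sigma_x=\sigma_y/J$, $\sigma_\Sigma(y)=\sigma(y,\vartheta(y))$, and
\[
a=\frac{1+\sigma_\theta^2}{2(1+\sigma_x)^2},\qquad b=\frac{\sigma_\theta}{1+\sigma_x},\qquad G=\Big\langle\frac{1+\sigma_\theta^2}{1+\sigma_x}\Big\rangle .
\]
Let $S$ be the sawtooth function given by $S=\pi-(\theta-\vartheta(y))$ for $0<\theta-\vartheta(y)<2\pi$. Then $1+\p_\theta S=2\pi\delta(\theta-\vartheta(y))$. We shall solve the system
\begin{gather}
J=\exp\big((X-y)/\mu+2\sigma_\Sigma\big),\label{eqJ}\\
\p_ya+2\lambda Ja-\p_\theta(Jb)=\lambda GJ(1+\p_\theta S).\label{eqsigma}
\end{gather}

We call the curves $\theta-\vartheta(y)=\mathrm{const}$ \emph{helices}. Let $\|f\|_0$ be the essential supremum, over all helices, of the $C^{1/2}$ norm of $f$ along the helix with respect to arclength. Put
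\[
\|f\|_\kappa=\|\ee^{-\kappa y}f\|_0,\qquad\nn{f}_\kappa=\|f\|_\kappa+\|\na f\|_\kappa .
\]
Then $\|fg\|_\kappa\le\|f\|_0\|g\|_\kappa$ and $\|S\|_0=\pi$. The helices are rotations of one another, so $\|\av f\|_\kappa\le\|f\|_\kappa$ and $\|f_\Sigma\|_0\le C\|f\|_{W^{1,\infty}}$. For a triple $f=(f_0,f_1,f_2)$ we write $\mathcal Df=f_0+\p_yf_1+\p_\theta f_2$.

\begin{lemma}\label{lem_hodo}
Let $X,\sigma$ be Lipschitz solutions of \eqref{eqJ}--\eqref{eqsigma}, with $\|\na\sigma\|_0$ and $\|J-1\|_{L^\infty}$ small. Then $w=\na^\perp\psi$ is a vortex sheet profile on a disc or on the plane, respectively. Its sheet is a spiral with one branch and bounded pitch, and \eqref{matching} holds.
\end{lemma}

\begin{proof}
The map $(y,\theta)\mapsto(s,\theta)$ is bi-Lipschitz. Put $g=N\ee^{\lambda X}$. In the variables $(s,\theta)$ we have $\psi_\theta=-gb$ and $\frac12|\na\psi|^2=g^2a$. Since $\lambda>0$, the energy is finite near $0$. The function $\log\rho=X+\sigma_\Sigma$ is Lipschitz in $\vartheta$ for $y<0$, so the pitch is bounded. The circulation along a streamline $y=\mathrm{const}$ is $\Gamma=2\pi gG$.

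Off the sheet, in the variables $(x,\theta)$ with $x=X(y)$, equation \eqref{eqsigma} reads $(\p_x+2\lambda)a-\p_\theta b=0$. This equation is uniformly elliptic, so $\sigma$ is smooth there. Its left side equals $g^{-1}(\psi_{ss}+\psi_{\theta\theta})$, so $\psi$ is harmonic. The complement of the sheet in the parameter domain is simply connected, so $\Phi$ exists.

Since $\|\na\sigma\|_0<\infty$ and $\sigma$ is continuous, $\sigma_\Sigma$ is locally $C^{1,1/2}$. Suppose that $\sigma_\Sigma\in C^{k,1/2}$ for some $k\ge1$. By \eqref{eqJ}, $J$ and the curve $\Sigma$ are $C^{k,1/2}$. By boundary regularity for harmonic functions, $\psi$, $\Phi$ and $\sigma$ are $C^{k,1/2}$ up to each side. So is $G$, because $\Gamma=|[\re\Phi]|$. Write \eqref{eqsigma} in the variables $(y,\theta-\vartheta(y))$ and differentiate $k$ times in $y$, the last time by difference quotients. We obtain a linear elliptic equation in divergence form whose coefficients and data are $C^{1/2}$ on each side of a straight line. The Schauder estimate for this transmission problem gives $\sigma_\Sigma\in C^{k+1,1/2}$. So $\Sigma$ is smooth, and $w$ is smooth up to each side.

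Since $2-\lambda=1/\mu$, equation \eqref{eqJ} says that $gJ=-\mu r^2\vartheta'$ on $\Sigma$. This is the velocity matching condition $\mathrm d\psi=-\mu r^2\mathrm d\theta$. Take jumps as the outer limit minus the inner one. The jump relation of \eqref{eqsigma} is $-\vartheta'[a]-J[b]=2\pi\lambda GJ$. Hence
\[
\tfrac12r^2[|u|^2]=[g^2a-\mu r^2gb]=(2\mu-1)r^2\Gamma .
\]
Following a streamline once from the outer side of the sheet to the inner side gives $[\re\Phi]=-\Gamma$. Therefore $[P]=(2\mu-1)\Gamma=\frac12[|u|^2]$, and \eqref{matching2} holds. Since $\Gamma>0$, the jump of $w$ vanishes nowhere.
\end{proof}

The next estimate is a partial Schauder estimate of the kind proved in \cite{DK,Dong}. We include a short proof.

\begin{lemma}\label{lem_schauder}
Let $\Delta\tau=\mathcal Df$ for $|y-y_0|<2$. Then, on $|y-y_0|<1$,
\[
\nn{\tau}_0\le C\big(\|\tau\|_{H^1}+\|f_0\|_{L^4}+\|f_1\|_0+\|f_2\|_0\big),
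\]
where the norms on the right are taken over $|y-y_0|<2$. The constant does not depend on $y_0$, $N$ or $\mu$.
\end{lemma}

\begin{proof}
The operator $\na\Delta^{-1}\dv$ on $\R^2$ is bounded from $L^\infty_{x_2}C^{1/2}_{x_1}$ to itself on functions supported in a fixed disc. To see this, it suffices to consider the multipliers $\xi_1^2/|\xi|^2$ and $\xi_1\xi_2/|\xi|^2$. Their inverse transforms in $\xi_2$ are
\[
\tfrac12|\xi_1|\ee^{-|\xi_1x_2|}\qquad\text{and}\qquad\tfrac i2\xi_1\,\mathrm{sgn}(x_2)\,\ee^{-|\xi_1x_2|}.
\]
The Littlewood--Paley pieces $|\xi_1|\sim2^j$ therefore have kernels bounded in $L^1(\R^2)$, uniformly in $j$. The piece $|\xi_1|\lesssim1$ has a bounded kernel with bounded $x_1$-derivative. This proves the claim.

The unit tangent field of the helices has uniformly bounded derivatives of each order. So on a small disc, rescaled to unit size, the helices are straightened by a map that is $C^3$-close to a rotation. The equation becomes $\dv((I+\mathsf A)\na\tau)=\tilde f_0+\dv\tilde f$, with $\mathsf A$ small in $C^2$. Cut off $\mathsf A$ and $\tilde f$. A Neumann series then gives a solution for the datum $\dv\tilde f$, with gradient in $L^\infty_{x_2}C^{1/2}_{x_1}$. The remainder is estimated in $W^{2,4}\subset C^{1,1/2}$ by interior regularity.
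\end{proof}

\subsection{Examples on a disc}

Fix $\mu$, let $\ve>0$ be small, and put $N=\ve^{-2}$. We work on $y<0$. Let $\kappa=(1-2\lambda)/2$ if $\lambda<1/2$, and $\kappa=1/4$ if $\lambda=1/2$. Constants do not depend on $\ve$.

\texttt{Step 1.} We choose an approximate solution. Set
\[
\begin{array}{lll}
\sigma^0=0,&\quad\tau^0=\ve\,\ee^{(1-2\lambda)y}\cos\theta&\quad\text{if }\lambda<1/2,\\[3pt]
\sigma^0=\frac34\log(1-\ve^2)-\log(1-\ve\cos\theta),&\quad\tau^0=0&\quad\text{if }\lambda=1/2 .
\end{array}
\]
Let $a^0,b^0,G^0$ be the values of $a,b,G$ at $\sigma^0$. Then
\begin{equation}\label{base}
\av{\ee^{2\sigma^0}}=1,\qquad2\lambda a^0-\p_\theta b^0=\lambda G^0\ee^{2\sigma^0}.
\end{equation}
This is clear for $\lambda<1/2$. For $\lambda=1/2$, the left side of the second identity equals $\frac12(1-\ve^2)(1-\ve\cos\theta)^{-2}$, and the constant is identified by taking means.

\texttt{Step 2.} We rewrite the system for $\sigma=\sigma^0+\tau$, where $\nn{\tau}_\kappa\le C\ve$. Put
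\[
H(y)=1+\frac1\mu\int_y^0\ee^{(y-t)/\mu}\big(\ee^{2\sigma_\Sigma(t)}-1\big)\dd t,\qquad X=y-\mu\log H .
\]
Then $\mu H'=H-\ee^{2\sigma_\Sigma}$ and $J=\ee^{2\sigma_\Sigma}/H$, so \eqref{eqJ} holds. The functions $H-1$, $H'$ and $J-1$ are $O(\ve)$ in $\|\cdot\|_0$, and they are Lipschitz in $\tau$.

The measure $1+\p_\theta S$ is carried by the sheet, and $\p_\theta S=\mu\vartheta^{-1}\p_yS$. Hence
\[
J(1+\p_\theta S)=\frac{\ee^{2\sigma}}H+\mathcal R,\qquad\mathcal R=\p_y(WS)-W_yS,\qquad W=\frac{\mu\ee^{2\sigma}}{H\vartheta}.
\]
Here $\nn{W}_\kappa\le C/N$, because $\kappa<1/\mu$. Taking means gives $J=\av{\ee^{2\sigma}}/H+\av{\mathcal R}$. Write $\tilde a=a-a^0$, $\tilde b=b-b^0$ and $\tilde G=G-G^0$. Subtracting $J$ times the second identity in \eqref{base}, we turn \eqref{eqsigma} into
\begin{multline*}
\p_y\tilde a+2\lambda J\tilde a-\p_\theta(J\tilde b)-\lambda J\tilde G(1+\p_\theta S)\\
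=\lambda G^0\Big(\frac{\ee^{2\sigma}-\ee^{2\sigma^0}\av{\ee^{2\sigma}}}H+\mathcal R-\ee^{2\sigma^0}\av{\mathcal R}\Big).
\end{multline*}
Every term without $\mathcal R$ vanishes at $\tau=0$. To leading order, $\tilde a=-\tau_y$, $\tilde b=\tau_\theta$, $\tilde G=-\av{\tau_y}$, and the fraction equals $2(\tau-\av\tau)$. Each error is $\tau$ or $\na\tau$ times a factor that is $O(\ve)$ in $\|\cdot\|_0$ and Lipschitz in $\tau$, possibly averaged in $\theta$. The equation therefore has the form
\begin{equation}\label{fixed}
\mathcal L\tau-\lambda\p_\theta\big(\av{\tau_y}S\big)=\mathcal Df(\tau),
\end{equation}
where $\mathcal L\tau=\Delta\tau+2\lambda\tau_y-\lambda\av{\tau_y}+2\lambda(\tau-\av\tau)$ and
\begin{equation}\label{small}
\|f(\tau)\|_\kappa\le C\ve^2,\qquad\|f(\tau)-f(\tau')\|_\kappa\le C\ve\nn{\tau-\tau'}_\kappa .
\end{equation}

\texttt{Step 3.} We solve \eqref{fixed}.

The operator $\mathcal L$ multiplies $\ee^{ky+in\theta}$ by $k^2+\lambda k$ if $n=0$, and by $k^2+2\lambda k+2\lambda-n^2$ if $n\ne0$. All roots $k$ of these polynomials are real, and none lies in $[\kappa/2,3\kappa/2]$. For $n=\pm1$ they are $-1$ and $1-2\lambda$. Thus, for $\kappa'\in[\kappa/2,3\kappa/2]$, the Fourier transform gives a bounded inverse of $\mathcal L$ from $\ee^{\kappa'y}H^{-1}$ to $\ee^{\kappa'y}H^1$ on $\R\times\T$. These inverses agree on compactly supported data.

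Given a triple $f$ on $y<0$, extend it as a constant along each helix and cut it off at $y=1$. Split it into pieces supported in intervals of bounded length in $y$. Using $\kappa'=\kappa/2$ and $\kappa'=3\kappa/2$, we can sum the corresponding solutions. We obtain a solution $\tau=\mathcal Tf$ of $\mathcal L\tau=\mathcal Df$ with
\[
\|\tau\|_{H^1(|y-y_0|<3)}\le C\ee^{\kappa y_0}\|f\|_\kappa .
\]
Interior $W^{1,4}$ estimates and Lemma~\ref{lem_schauder} give $\nn{\mathcal Tf}_\kappa\le C\|f\|_\kappa$. The function $\mathcal T(0,0,f_2)$ has zero mean in $\theta$. Therefore
\[
\mathcal T'f=\mathcal Tf+\mathcal T\big(0,0,\lambda\av{\p_y\mathcal Tf}S\big)
\]
is a bounded right inverse for the left side of \eqref{fixed}, which also annihilates $\tau^0$. By \eqref{small}, the map $\tau\mapsto\tau^0+\mathcal T'f(\tau)$ is a contraction of the ball $\nn{\tau-\tau^0}_\kappa\le\ve$. Its fixed point solves \eqref{fixed} and satisfies $\nn{\tau-\tau^0}_\kappa\le C\ve^2$. Lemma~\ref{lem_hodo} now gives a profile on $B_{1/2}$ that satisfies \eqref{matching}, with $\rho(\theta)\asymp\theta^{-\mu}$ and $|w|\asymp r^{\lambda-1}$.

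\texttt{Step 4.} We compute the force.

In both cases $\sigma=\ve r^{1-2\lambda}\cos\theta+O(\ve^2)$ in $W^{1,\infty}$ on $\{1/8<r<1/4\}$. Since $\psi=N\lambda^{-1}r^\lambda\ee^{-\lambda\sigma}$, on this annulus we have
\begin{equation}\label{expansion}
w/N=\na^\perp\big(r^\lambda/\lambda-\ve r^{1-\lambda}\cos\theta\big)+O(\ve^2).
\end{equation}
Let $\zeta(r)$ equal $1$ for $r\le1/8$ and $0$ for $r\ge1/4$. Take $\varphi=-\na^\perp(\zeta r\sin\theta)$, so that $\varphi(0)=(1,0)$. Then
\[
w\otimes w:\na\varphi=\big((w^r)^2-(w^\theta)^2\big)\zeta'\cos\theta-w^rw^\theta(r\zeta')'\sin\theta .
\]
Inserting \eqref{expansion} gives
\begin{equation}\label{calc}
\begin{split}
-\frac1{N^2}\int w\otimes w:\na\varphi&=-\pi\ve\int_0^\infty\big(2(1-\lambda)\zeta'+(r\zeta')'\big)\dd r+O(\ve^2)\\
&=2\pi(1-\lambda)\ve+O(\ve^2).
\end{split}
\end{equation}
The other terms in \eqref{force} are $O(N)=O(N^2\ve^2)$. So the first component of $F$ is $2\pi(1-\lambda)N^2\ve\,(1+O(\ve))$, which is not zero.\qed

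\subsection{Examples on the plane}

Now let $N=1$ and $y\in\R$, and let $\lambda$ be the small parameter. Constants do not depend on $\lambda$. Write $\sigma=\bar\sigma(y)+\tau$ with $\av\tau=0$ and $\bar\sigma'=J\nu$. The unknowns are $\tau$ and $\nu=\nu(y)$, with $\nn{\tau}_0+\|\nu\|_0\le C_0\lambda$. Define
\[
H(y)=\int_y^\infty\ee^{(y-t)/\mu}\big(\mu^{-1}+2\nu(t)\big)\ee^{2\tau_\Sigma(t)}\dd t,\qquad J=\frac{\ee^{2\tau_\Sigma}}H=1+O(\lambda).
\]
Then $-H'/H=(J-1)/\mu+2J\nu$. So \eqref{eqJ} holds if we fix the constants of integration by $X(0)=0$ and $2\bar\sigma(0)=-\log H(0)$.

We have $\sigma_x=\nu+\tau_y/J$. Hence $\av a=\frac12-\nu+Q_1$ and $G=1-\nu+Q_2$, where $Q_1$ and $Q_2$ vanish to second order in $(\nu,\na\tau)$. The mean of \eqref{eqsigma} in $\theta$ is $(\p_y+\lambda J)(\nu-Q_1)=\lambda J(Q_1-Q_2)$. It is satisfied if
\begin{equation}\label{mean}
\nu=Q_1+\int_{-\infty}^y\lambda J(t)\,\ee^{-\lambda\int_t^yJ}\,(Q_1-Q_2)(t)\dd t .
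\end{equation}
The kernel here has integral $1$, and it is a Lipschitz function of $J$ from $L^\infty$ to $L^1$, uniformly in $\lambda$. The rest of \eqref{eqsigma} has the form
\begin{equation}\label{rest}
-\Delta\tau=\lambda\p_\theta S+\mathcal D\big(f-\av f\big).
\end{equation}
The triple $f$ and the right side of \eqref{mean} are $O(\lambda^2)$ in $\|\cdot\|_0$, with Lipschitz constants $O(\lambda)$. The argument of Step~3, with $\kappa'=\pm1/2$, shows that $\Delta^{-1}\mathcal D$ is bounded from $\|\cdot\|_0$ to $\nn{\cdot}_0$ on data of zero mean in $\theta$. So, for $C_0$ large and $\lambda$ small, the contraction principle solves \eqref{mean}--\eqref{rest}. Lemma~\ref{lem_hodo} gives a profile on $\R^2$ that satisfies \eqref{matching}.

It remains to show that $F\ne0$. Let $\tau_1$ be the bounded solution of $-\Delta\tau_1=\p_\theta S$ with zero mean, for $\vartheta=\ee^{-2y}$. As $\lambda\to0$, the map $(y,\theta)\mapsto(s,\theta)$ tends to the identity in $W^{1,\infty}_\loc$. Hence
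\[
w=\na^\perp\big(r^\lambda/\lambda-\lambda\tau_1(s,\theta)\big)+o(\lambda)\qquad\text{in }L^2_\loc(\C\setminus\{0\}).
\]
As $r\to0$, the first angular mode of $\tau_1$ is
\[
\re\Big(\ee^{i\theta}\int_\R\ee^{-|s-t|-i\ee^{-2t}}\dd t\Big)=\re(c_*z)+O(r^2),\qquad c_*=\int_0^\infty\ee^{-ix^2}\dd x\ne0,
\]
and this expansion can be differentiated once in $(s,\theta)$.

Rotate the field $\varphi$ of Step~4 so that $\varphi(0)=c_*^*/|c_*|$, and use $\varphi(\cdot/\delta)$ in \eqref{force}. Since $\int w\cdot\varphi=-\int\psi\,\mathrm{curl}\,\varphi$, only the annulus $r\asymp\delta$ enters. To first order in $\lambda$, only the first angular mode of $\tau_1$ contributes. The computation \eqref{calc}, with $\ve=\lambda|c_*|$, gives
\[
\lim_{\lambda\to0}\lambda^{-1}F\cdot\varphi(0)=2\pi|c_*|+O(\delta),
\]
where the terms of \eqref{force} that are linear in $w$ contribute $O(\delta^2)$. Fixing $\delta$ small, we conclude that $F\ne0$ for all small $\lambda$.\qed

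\end{document}
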